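# Isotopy between a real morsification and its ribbon surface

Claude

*Autonomous unpublished manuscript*

**Table of contents**

1. Introduction
2. Real morsifications
3. The ribbon surface and the complex curve
4. Width of algebraic links and a line with only real intersections
5. An example without transversality
6. Transversality. Proofs of Theorems 1 and 2
7. Polynomial curves

## 1. Introduction

A real morsification of a plane curve singularity is a nodal curve $C_t$ in the Milnor ball whose real part $P$, the divide, has the largest possible number of crossings. From $P$ alone, A'Campo [AC1] builds a nodal surface $R(P)$, its smoothing $F(P)$ and their common boundary $L(P)$. His Theorem 1 presents $F(P)$ as a model of the Milnor fiber up to isotopy. Its proof identifies the two surfaces abstractly and gives a cobordism between their boundaries. His Theorem 2 identifies the links by comparing monodromies. To obtain an isotopy directly, he conjectured that morsifications constructed by blowing down are transverse to the boundaries of thin neighborhoods of the real disc. He also reports a proof by Perron that the cobordism is trivial.

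Leviant and Shustin [L-S, Section 3] establish this transversality for the morsifications which they construct, and report that it can fail for others. They leave open whether $F(P)$ is isotopic to the Milnor fiber in general. Related comparisons concern smooth Lefschetz fibrations [I-N], transverse links [FPST] and Legendrian links [C].

We answer the question for every real morsification, non-real branches included. The isotopy, stated in section 3, carries the nodal curve $C_t$ itself to $R(P)$. It commutes with complex conjugation, and every intermediate surface is symplectic for the Kähler form and Lagrangian for $\operatorname{Im}(dx\wedge dy)$. It comes from a transversality theorem: after one explicit real automorphism of $\mathbb C^2$, the curve is transverse to the tubes of all radii around $\mathbb R^2$.

The main step, in section 4, shows that some real line meets $C_t$ in $m$ real points, where $m$ is the multiplicity. It uses A'Campo's Theorem 2 and Thompson's theorem on thin position. Section 5 shows that no fixed linear map can replace the automorphism. Section 6 contains the remaining proofs, and section 7 extends the results to polynomial curves. We do not treat more variables, where the analogous model involves the choice of a gradient [Gi].

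## 2. Real morsifications

Let $f\in\mathbb R\{x,y\}$ define an isolated singularity of multiplicity $m$ and delta invariant $\delta$, with $r$ real branches and $r'$ pairs of conjugate branches. Let $B$ be a Milnor ball of radius $\rho$, and put $D=B\cap\mathbb R^2$.

A *real morsification* is a real analytic deformation $f_t$ such that, for small $t>0$, the curve $C_t=\{f_t=0\}\cap B$ has $\delta-r'$ real nodes with real tangents and no other singular point [L-S, Section 1]. Every real singularity has one [P]. Its *divide* is $P=C_t\cap D$. Throughout, $\rho$ is sufficiently small, and then $t>0$ is sufficiently small and fixed.

Choose orthonormal real coordinates such that $x=0$ is not tangent to the singularity. By Weierstrass preparation, $C_t=C\cap B$, where $C$ is the zero set over $|x|\le\rho$ of a real monic polynomial of degree $m$ in $y$. Its coefficients are holomorphic near this disc. Let $N$ be the normalization of $C$ and $\mathbb RN$ its real part. A prime denotes $d/dx$. We use three properties.

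**(a)** *There is $\rho_1\in(0,\rho/2]$ such that the discriminant vanishes only in $|x|<\rho_1$, the part of $C$ over $|x|\le\rho_1$ lies in the interior of $B$, and on the rest of $C$*
$$|x|^2+\operatorname{Re}(\bar y\,xy')>0 .$$

Indeed, for $t=0$ the Puiseux expansions give $y=O(|x|)$ and $xy'-y=o(|x|)$. This proves (a) for $t=0$, and the conditions persist for small $t$. The inequality implies that $|x|^2+\lambda^2|y|^2$ increases along the lifts of the rays $\arg x=\text{const}$, for $|x|\ge\rho_1$ and $0\le\lambda\le1$.

**(b)** *The singular points of $C$ are real nodes with real tangents. The surface $N$ consists of $r$ discs, each with one real arc, and of annuli, each with one real circle.*

This is proved for $C_t$ in [L-S, Section 1], and $C$ differs from $C_t$ by a collar. In particular, non-real points of $N$ have non-real images.

**(c)** *The link $L(P)$, defined below, has the type of $C\cap\partial B$.*

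This is Theorem 2 of [AC1]. For arbitrary real morsifications see [FPST, Section 7].

## 3. The ribbon surface and the complex curve

Write points of $\mathbb C^2$ as $a+ib$ with $a,b\in\mathbb R^2$. A'Campo's *ribbon surface* and *link* are
$$R(P)=\{a+ib\in B \mid a\in P,\ b\text{ tangent at }a\text{ to a branch of }P\},\qquad L(P)=R(P)\cap\partial B .$$
If $\gamma$ parametrizes a branch of $P$, then $(u,v)\mapsto\gamma(u)+iv\dot\gamma(u)$ parametrizes and orients the corresponding part of $R(P)$.

The singular points of $R(P)$ are transverse double points at the crossings of $P$. Near each, choose a smooth chart $(z_1,z_2)$ commuting with conjugation, in which the oriented sheets are the complex axes and the real quadrants $f_t>0$ are given by $z_1z_2>0$. Replace $z_1z_2=0$ by $z_1z_2=\varepsilon\chi$, where $\chi$ is an invariant bump function and $\varepsilon>0$ is small. The result is $F(P)$. Its equivariant isotopy class does not depend on these choices.

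Consider the two symplectic forms
$$\omega=da_1\wedge db_1+da_2\wedge db_2,\qquad \Omega=\operatorname{Im}(dx\wedge dy)=da_1\wedge db_2+db_1\wedge da_2 .$$

**Theorem 1.** *For every real morsification there is a smooth isotopy $\Psi_s$ of $B$, commuting with complex conjugation, such that*
$$\Psi_0=\mathrm{id},\qquad \Psi_1(C_t)=R(P),$$
*and every surface $\Psi_s(C_t)$ is symplectic for $\omega$ and Lagrangian for $\Omega$.*

*For small $\varepsilon>0$, the Milnor fiber $\{f_t=\varepsilon\}\cap B$ is isotopic to a representative of $F(P)$ through conjugation-invariant $\omega$-symplectic surfaces transverse to $\partial B$.*

No other real nodal deformation is equivariantly isotopic to the ribbon surface of a divide. Such an isotopy forces all nodes to be real with real tangents, and the normalization to have Euler characteristic $r$. The Milnor fiber has Euler characteristic $r+2r'-2\delta$, so there must be $\delta-r'$ nodes.

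Theorem 1 follows from the next statement. For $0<s\le1$ put
$$E_s=\{a+ib \mid |a|^2+s^{-2}|b|^2\le\rho^2\}.$$
These ellipsoids shrink from $E_1=B$ to $D$.

**Theorem 2.** *There are real numbers $c$ and $K$ such that, for all sufficiently small $\lambda>0$, the image of $C$ under the automorphism*
$$\Phi(x,y)=\bigl(x,\ \lambda e^{K(x-c)^2}y\bigr)$$
*is transverse to every tube $|b|=\mathrm{const}>0$ and to every $\partial E_s$, $0<s\le1$.*

The constants depend on $t$. Both theorems are proved in section 6.

## 4. Width of algebraic links and a line with only real intersections

Suppose that a linear height function on $S^3$ restricts to a Morse function with distinct critical values on a link. Choose one level between each two consecutive critical values. The *width* of this position is the total number of points of the link on these levels. A position with $n$ maxima has width at most $2n^2$. Equality holds exactly for a *bridge position*, in which all maxima lie above all minima.

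We use two results.

- Schubert [S]: the torus knot $(p,q)$ with $2\le p<q$ has bridge number $p$, and cabling a nontrivial knot with $k$ strands multiplies its bridge number by at least $k$.
- Thompson [T], stated for links in [W]: if a position of least width is not a bridge position, then the link exterior contains an essential planar surface with meridional boundary.

For knots, the following lemma is also a consequence of Zupan's work on cables [Z].

**Lemma.** *Every position of the link of a singularity of multiplicity $m$ has width at least $2m^2$.*

**Proof.** By Schubert's theorem, the knot of a branch has bridge number at least the multiplicity of that branch. So every position has at least $m$ maxima. By Thompson's theorem, it suffices to exclude an essential planar surface with meridional boundary.

The link exterior is irreducible, and incompressible tori cut it into Seifert fibered pieces. The weights of its splice diagram are positive [E-N, Section 9]. Their non-vanishing means:

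$(*)$ on each boundary torus of a piece, the fiber is not homologous to zero in the part of $S^3$ beyond that torus.

An essential surface can be isotoped so that in each piece it is either horizontal, that is transverse to the fibers, or vertical, that is a union of fibers [H, Section 1.2]. Suppose it is planar with meridional boundary, and close it up by meridian discs. We obtain a decomposition of $S^3$ into Seifert pieces satisfying $(*)$ and solid tori, together with a sphere $\Sigma$. This sphere is horizontal or vertical in the pieces and meets the solid tori in meridian discs. Take such a configuration with the fewest pieces.

Cut $\Sigma$ along the tori which separate two pieces. Some component $\Sigma_0$ is a disc or the whole sphere. It lies in the union $X$ of one piece with its adjacent solid tori. By $(*)$, the Seifert fibration extends over $X$, and no vertical annulus ends on one of these solid tori. Hence $\Sigma_0$ is horizontal in $X$.

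If $\Sigma_0$ is a sphere, then $X$ is closed, so $X=S^3$, and $X$ is finitely covered by $S^2\times S^1$. This is impossible.

If $\Sigma_0$ is a disc, then $X$ is a solid torus. All components of $\Sigma\cap X$ are horizontal, so they are meridian discs. We may then count $X$ among the solid tori. This removes one piece and preserves $(*)$, a contradiction. ∎

**Theorem 3.** *All critical points of $x:N\to\mathbb C$ are real and simple. There is $c\in(-\rho_1,\rho_1)$ such that the line $x=c$ meets $C$ in $m$ distinct real points. The critical points with $x>c$ are local maxima of $x$ on $\mathbb RN$, and those with $x<c$ are local minima.*

**Proof.** By (b), $\chi(N)=r$. By the Riemann–Hurwitz formula, $x$ has $m-r$ critical points, counted with multiplicity. Let $k\le m-r$ be the number of interior local extrema of $x$ on $\mathbb RN$.

Use $\operatorname{Re}x$ as height function on $\partial B$. The link $L(P)$ covers the branches of $P$ twice, folding over their $2r$ endpoints. Each interior extremum of $x$ gives two local extrema on $L(P)$. Each endpoint gives one, by (a), and there are no others. So $L(P)$ has $k+r\le m$ local maxima.

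A small isotopy gives a Morse position with the same number of maxima. By (c) and the Lemma,
$$2m^2\le \text{width}\le 2(k+r)^2\le2m^2 .$$
Thus $k=m-r$, so all critical points are real and simple.

Moreover, every such perturbation is a bridge position. Therefore every minimum on $L(P)$ lies strictly below every maximum, since a tie could be perturbed in either direction. The endpoints give minima below $-\rho_1$ and maxima above $\rho_1$, and the other critical values lie in $(-\rho_1,\rho_1)$. So we can choose $c\in(-\rho_1,\rho_1)$ which separates the minima from the maxima and is not the abscissa of a node. This level meets $L(P)$ in $2m$ points, hence $P$ in $m$ points. ∎

## 5. An example without transversality

Consider the singularity $(\zeta^4,\zeta^6+\zeta^7)$ studied in [AC1], for which $\delta=8$. We construct a real morsification with the following property.

*For every Euclidean norm $\|\cdot\|$ on $\mathbb R^2$ and all sufficiently small $t>0$, the curve $C_t$ is tangent to a tube $\|b\|=\mathrm{const}>0$ whose radius tends to $0$ with $t$.*

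Put $S(\tau)=2\prod_{j=201}^{204}(\tau-j)$ and $A=S(0)$. Define a monic cubic $Q$ by
$$2\tau Q(\tau)-(3\tau^2-1)A=S(\tau).$$
With $\tau=w^2-2$, let
$$x=t^4\bigl(\tau^2+twA\bigr),\qquad y=t^6\bigl(\tau^3-\tau+twQ(\tau)\bigr).$$
These are polynomials in $t$ and $\zeta=tw$, and they reduce to the given branch at $t=0$.

After division by $t^4$ and $t^6$, the real curve is a perturbation of the doubly covered arc $\tau\ge-2$ of the nodal cubic $(\tau^2,\tau^3-\tau)$. The node $\tau=\pm1$ gives four crossings. To first order in $t$, the normal displacements of the two sheets are proportional to $\pm\sqrt{\tau+2}\,S(\tau)$. The simple zeros of $S$ give four more crossings. These eight nodes exhaust $\delta$, so the family is a real morsification.

Now put $w=tu+iv$ and $\tau_0=-2-v^2$. Up to a factor, $\|b\|^2=(b_1+\alpha b_2)^2+\beta b_2^2$ with $\beta>0$. On the curve,
$$t^{-14}\|b\|^2=t^{-4}\xi_t^2+\beta\eta_t^2 ,$$
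where, uniformly on compact sets as $t\to0$,
$$\xi_t\to\xi=v(A+4u\tau_0),\qquad \eta_t\to\eta=v\bigl(Q(\tau_0)+2u(3\tau_0^2-1)\bigr).$$
For $v>0$, the function $\xi$ vanishes exactly on the arc $u=-A/(4\tau_0)$, and changes sign there. On this arc
$$|\eta|=G(v)=\frac{v}{2+v^2}\prod_{j=201}^{204}(j+2+v^2).$$
We have $G(4)/G(1)\le\frac23\left(\frac{219}{204}\right)^4<1$. Choose $v_1>4$ with $G(v_1)>G(1)$, and consider the rectangle $|u|\le A$, $1\le v\le v_1$.

The minimum of $t^{-14}\|b\|^2$ on its boundary has lower limit at least $\beta G(1)^2$. At a zero of $\xi_t$ on the segment $v=4$, the value tends to $\beta G(4)^2$, which is smaller. So for small $t$ the function $\|b\|$ has a local minimum inside the rectangle. This point is non-real, and the curve is tangent there to a tube.

## 6. Transversality. Proofs of Theorems 1 and 2

In the example, $|\operatorname{Im}y|$ fails to be monotone along a non-real arc on which $x$ is real. The exponential factor in $\Phi$ restores monotonicity on all such arcs at once. This is possible because, by Theorem 3, they all leave the real plane in the direction away from $x=c$.

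**Proof of Theorem 2.** Take $c$ from Theorem 3.

*Choice of $K$.* Let $\Lambda$ be the set of non-real points of $N$ at which $x$ is real. On $\Lambda$ we have $dx\ne0$ by Theorem 3, and $\operatorname{Im}y\ne0$ by (b). So
$$\ell_0=\frac{\operatorname{Im}y'}{\operatorname{Im}y}=\frac{d}{dx}\log|\operatorname{Im}y|$$
is continuous on $\Lambda$.

The closure of $\Lambda$ is compact and avoids the fiber $x=c$. Its only additional points are critical points of $x$. Near such a point, with value $x_0>c$, there is a real coordinate $w$ such that $x=x_0-w^2$, and $dy/dw\ne0$. Here $\Lambda$ is the punctured imaginary axis. On it $x>x_0$ and
$$\ell_0\sim\frac1{2(x-x_0)}\to+\infty .$$
Similarly $\ell_0\to-\infty$ at critical points with $x_0<c$. Hence $\operatorname{sign}(x-c)\,\ell_0$ is bounded below on $\Lambda$.

Put $Y=e^{K(x-c)^2}y$ and $\ell=\operatorname{Im}Y'/\operatorname{Im}Y$. On $\Lambda$ we have $\ell=\ell_0+2K(x-c)$. Fix $K>0$ so large that
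$$\operatorname{sign}(x-c)\,\ell\ge1/\rho\quad\text{on }\Lambda. \tag{1}$$

*The tangency equation.* The hypersurfaces in question are levels of $\sigma|a|^2+|b|^2$. For a tube, $\sigma=0$ and $b\neq0$. For $\partial E_s$, we have $\sigma=s^2\in(0,1]$ and
$$|b|^2=\sigma(\rho^2-|a|^2). \tag{2}$$
On the curve $a+ib=(x,\lambda Y)$, the differential of $\sigma|a|^2+|b|^2$ is twice the imaginary part of the complex linear form on the left of the equation
$$(\operatorname{Im}x+i\sigma\operatorname{Re}x)\,dx+\lambda^2(\operatorname{Im}Y+i\sigma\operatorname{Re}Y)\,dY=0. \tag{3}$$
So (3) is the condition for tangency.

Suppose that tangencies occur at points $p_j\in N$ with parameters $\sigma_j$ and $\lambda_j\to0$. We may assume $p_j\to p$. By (3), $\operatorname{Im}x\cdot dx=0$ at $p$. The zeros of $dx$ are real, so $x(p)$ is real. There are three cases. We omit the index $j$.

*Case 1: $p$ is real and $dx(p)\ne0$.* Near $p$, the function $Y$ is holomorphic in $x$ and real for real $x$. So $\operatorname{Im}Y$ and $\operatorname{Im}Y'$ are $O(|\operatorname{Im}x|)$. Divide (3) by $dx$. Its real part gives $\operatorname{Im}x=O(\lambda^2|\operatorname{Im}x|)$. Hence the tangency points are eventually real.

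Tubes contain no real points, so $\sigma>0$ and $x^2+\lambda^2Y^2=\rho^2$. The imaginary part of (3) gives $x+\lambda^2YY'=0$. These equations are incompatible for small $\lambda$.

*Case 2: $p\in\Lambda$.* Again divide (3) by $dx$. Its real part gives $\operatorname{Im}x=O(\lambda^2)$. Its imaginary part gives
$$\sigma\bigl(\operatorname{Re}x+O(\lambda^2)\bigr)+\lambda^2(\operatorname{Im}Y)^2\,\ell=0. \tag{4}$$
Both $\operatorname{Im}Y$ and $\ell$ are nonzero at $p$. So $\sigma>0$, and (2) holds. Since $|b|^2=\lambda^2(\operatorname{Im}Y)^2(1+O(\lambda^2))$, we obtain
$$\lambda^2(\operatorname{Im}Y)^2/\sigma\longrightarrow\rho^2-x(p)^2 .$$
Dividing (4) by $\sigma$ and passing to the limit, we find
$$x+(\rho^2-x^2)\,\ell=0\quad\text{at }p.$$
If $x>c$, then $-\rho/2<x\le\rho$. By (1), the left side is at least $x+(\rho^2-x^2)/\rho$, which is positive on this interval. If $x<c$, it is negative in the same way. This is a contradiction.

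*Case 3: $dx(p)=0$.* Choose a real coordinate $w=u+iv$ at $p$ with
$$x=x_0\pm w^2,\qquad Y=Y_0+\beta w+O(w^2),\qquad \beta\in\mathbb R\setminus\{0\}.$$
Since $|x_0|<\rho/2$, the tangency points are not real, so $v\ne0$. For the same reason, (2) gives
$$\sigma=O(|b|^2)=O\bigl(v^2(u^2+\lambda^2)\bigr),$$
and this estimate is trivially true for tubes. Substitute in (3) and divide by $v\,dw$:
$$4uw+\lambda^2\beta^2=o(|uw|)+o(\lambda^2).$$
This forces $|uw|=O(\lambda^2)$. Taking real parts gives $4u^2+\lambda^2\beta^2=o(\lambda^2)$, which is impossible. ∎

**Proof of Theorem 1.** We join $C_t$ to $R(P)$ by a family of surfaces in three stages.

*First stage.* Apply to $C$ the maps $(x,y)\mapsto(x,\kappa y)$, with $\kappa$ decreasing from $1$ to $\lambda$, and intersect with $B$. By (a), these curves are transverse to $\partial B$. Next apply $(x,y)\mapsto(x,\lambda e^{k(x-c)^2}y)$, with $k$ increasing from $0$ to $K$. For small $\lambda$, these curves meet $\partial B$ only over $|x|>\rho_1$. There they are $C^1$-close to the $x$-axis, so they too are transverse to $\partial B$.

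All these curves are complex and invariant under conjugation. Their real parts form an isotopy from $P$ to the divide $P_1=\Phi(C)\cap D$.

*Second stage.* Let $T_s(a+ib)=a+ib/s$, so that $T_s(E_s)=B$. Put
$$\Sigma_s=T_s\bigl(\Phi(C)\cap E_s\bigr),\qquad 0<s\le1 .$$
By Theorem 2, each $\Sigma_s$ is transverse to $\partial B$. Its only singular points are transverse double points at the crossings of $P_1$. The map $T_s$ multiplies both $\omega$ and $\Omega$ by $1/s$. So $\Sigma_s$, like a complex curve, is symplectic for $\omega$ and Lagrangian for $\Omega$.

This family extends smoothly to $s=0$. Let $\nu$ be the normalization map of $\Phi(C)$, extended slightly past the boundary. Complexify a real analytic parameter $u$ on $\mathbb RN$. The function $\operatorname{Im}\nu$ vanishes only on $\mathbb RN$, and there to first order. So for small $s$, all of $\Sigma_s$ is parametrized, with $v$ bounded, by
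$$\nu_s(u,v)=\operatorname{Re}\nu(u+isv)+\frac is\operatorname{Im}\nu(u+isv).$$
This expression is smooth in $(u,v,s)$ at $s=0$, where it equals $\nu(u)+iv\dot\nu(u)$. Thus $\Sigma_0=R(P_1)$. This surface is transverse to $\partial B$, because $P_1$ is transverse to $\partial D$.

*Third stage.* Run the isotopy of divides from the first stage backwards, and take ribbon surfaces. This joins $R(P_1)$ to $R(P)$. On a ribbon surface $\gamma(u)+iv\dot\gamma(u)$ we have $\omega=|\dot\gamma|^2du\wedge dv$ and $\Omega=0$.

After reparametrizing at the junctions, we have a smooth family of invariant immersed surfaces. They are transverse to $\partial B$ and have only transverse interior double points. Locally on $B\times[0,1]$, the field $\partial/\partial s$ therefore lifts to a field tangent to the sheets of the family and to the boundary. Patch these lifts by a partition of unity, and average under conjugation. The flow of the resulting field is $\Psi_s$.

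It remains to smooth the nodes. At a node of $C_t$, take a real holomorphic chart with $f_t=z_1z_2$, and transport it by $\Psi_s$. Throughout the family, the tangent planes at the node are complexified real lines with their complex orientations. After rescaling $\operatorname{Im}z_1$ and $\operatorname{Im}z_2$ by positive factors, the transported chart thus has complex linear differential at the node.

In these charts replace $z_1z_2=0$ by $z_1z_2=\varepsilon\chi$. Choose the support of $\chi$ small, and then $\varepsilon$ small. The tangent planes of the inserted pieces are then close to complex lines, uniformly in $s$. We obtain an invariant symplectic isotopy from $\{f_t=\varepsilon\chi\}$ to $F(P)$, where $\chi$ now denotes the sum of the bump functions. Finally, for small $\varepsilon$ the surfaces
$$\{f_t=\varepsilon(\chi+h(1-\chi))\}\cap B,\qquad 0\le h\le1,$$
are complex near the nodes and $C^1$-close to $C_t$ elsewhere. They join $\{f_t=\varepsilon\chi\}$ to $\{f_t=\varepsilon\}$ through smooth invariant symplectic surfaces transverse to $\partial B$. ∎

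## 7. Polynomial curves

The argument also applies to global curves, whose divides need not come from a singularity.

**Theorem 4.** *Let $C$ be the image of an immersion $w\mapsto(x(w),y(w))$ given by real polynomials of degrees $m<q$, where $m$ does not divide $q$. Suppose that its only multiple points are real nodes with real tangents. Let $B$ be a sufficiently large ball centered at $0$, and let $P=C\cap B\cap\mathbb R^2$. Then $C\cap B$ is carried to $R(P)$ by an isotopy as in the first assertion of Theorem 1. Theorems 2 and 3 also hold.*

Every real polynomial curve can be brought by a real polynomial automorphism either to a line or to a curve with such degrees.

**Proof.** Let $\rho$ be the radius of $B$, and restrict $C$ to $|x|\le\rho$. Since $xy'/y\to q/m$ at infinity, (a) holds for large $\rho_1$ and then large $\rho$. Property (b) holds with $N$ a disc.

Put $d=\gcd(m,q)$. The knot $L=C\cap\partial B$ is obtained from the nontrivial torus knot $(m/d,q/d)$ by cablings whose numbers of strands have product $d$. It therefore has bridge number at least $m$, and its splice weights are nonzero. So the proof of the Lemma applies to $L$.

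It remains to check (c). Let $\delta$ be the number of nodes. The knot $L(P)$ is fibered of genus $\delta$ [AC2]. The knot at infinity of a curve with one place at infinity is fibered, with the genus of a generic level of the defining polynomial [N-R]. Thus $L$ is also fibered of genus $\delta$.

Take a very thin ellipsoid around a real disc slightly smaller than $D$. By the convergence of $\nu_s$ in section 6, it meets $C$ in an immersed disc which contains all nodes and is bounded by a knot of type $L(P)$. The rest of $C\cap B$ is an embedded annulus. Foliate the region between this ellipsoid and $\partial B$ by a generic nested family of strictly convex spheres. By the maximum principle, the parameter of the family has no interior local maximum on the annulus. So the annulus is a ribbon concordance $L\ge L(P)$.

Gordon [Go, Section 3] proved that if $L_1\ge L_0$, the knot $L_1$ is fibered, and the two Alexander polynomials have the same degree, then $L_1$ and $L_0$ have the same type. This gives (c). Sections 4 and 6 now apply without change. ∎
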